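\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\overline{E}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\zero}{\operatorname{zero}}
\newcommand{\smult}{\operatorname{smult}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

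\title[The $\DS$-functor on simple $\fq_n$-modules]{The Duflo--Serganova functor on simple $\fq_n$-modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gorelik and Sherman on the composition factors of $\DS_xL$, where $L$ is a simple finite-dimensional module over the queer Lie superalgebra $\fq_n$ and $x$ is odd with $[x,x]$ semisimple. It rests on one computation with the odd Casimir operator and one induction on arcs. The same induction shows that $\DS_xL$ is semisimple for every such $x$.
\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be an odd element of a complex Lie superalgebra such that $x^2=\frac12[x,x]$ is semisimple. The Duflo--Serganova functor, introduced in \cite{DS} for $x^2=0$, sends a module $M$ to the cohomology $\DS_xM$ of $x$ on the kernel of $x^2$. For the queer Lie superalgebra $\fq_n$, the element $x$ has a rank $s\in\frac12\N$, and $\DS_xM$ is a $\fq_{n-2s}$-module. We are concerned with the case where $M=L(\lambda)$ is simple and finite-dimensional.

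\subsection{Previous results}
The composition factors of $\DS_xL(\lambda)$ were described by arc diagrams in \cite{HW} for $\mathfrak{gl}(m|n)$, in \cite{GH} for $\mathfrak{osp}(m|2n)$, and in \cite{ES2} for $\mathfrak p_n$. Gorelik and Sherman \cite{GS} treated $\fq_n$. Their main theorem, Theorem 1.4 in the arXiv version, is stated below.

Write $[N:L]$ for the number of composition factors of $N$ isomorphic to $L$ or to its parity shift $\Pi L$. If $L\not\cong\Pi L$, let $\smult(N,L)$ be the number of factors $L$ minus the number of factors $\Pi L$. If $L\cong\Pi L$, let it be $[N:L]$ modulo $2$. A module is \emph{isotypical} if its composition factors are isomorphic up to parity. The set $P^+(\fq_n)$ of dominant weights, the core and the arc diagram $\Arc(\lambda)$ are recalled in Section~\ref{secarcs}.

\begin{thm}[Gorelik--Sherman]\label{main}
Let $x$ have rank $s$, and let $\lambda\in P^+(\fq_n)$, $\nu\in P^+(\fq_{n-2s})$.
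\begin{enumerate}
\item If $[\DS_xL(\lambda):L(\nu)]\neq0$, then $\core\nu=\core\lambda$, and $\Arc(\nu)$ arises from $\Arc(\lambda)$ by removing $s$ maximal arcs one after another.
\item The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\smult(\DS_xL(\lambda),L(\nu))\neq0$;
\item[(b)] $[\DS_xL(\lambda):L(\nu)]=1$;
\item[(c)] $\nu$ is obtained from $\lambda$ by deleting $2s$ zero coordinates.
\end{itemize}
\item Every indecomposable summand of $\DS_xL(\lambda)$ is isotypical.
\end{enumerate}
\end{thm}

In \cite{GS}, condition (c) is written as $\zero(\lambda)-\zero(\nu)=2s$, where $\zero(\cdot)$ counts zero coordinates. That equality is to be read for composition factors $L(\nu)$, and for these it is equivalent to (c) by (i).

Semisimplicity of $\DS_xL(\lambda)$ is proved in \cite{GS} in special cases, notably when $\zero(\lambda)=0$ and when $x$ has rank $1$ and $x^2=0$. The general case is left open there and is stated as an expectation in \cite{GHSS}. It follows from our argument with little extra work.

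\begin{thm}\label{semisimple}
The module $\DS_xL(\lambda)$ is semisimple for all $x$ and all $\lambda\in P^+(\fq_n)$.
\end{thm}

The multiplicity formulae of \cite{GS} for special elements $x$ are separate results, and we do not treat them.

\subsection{Methods}
The proof in \cite{GS} passes from arbitrary weights to stable ones, then to core-free ones, and then shrinks arcs. It uses Brundan's results on translation functors \cite{Br} and Sergeev's description of central characters \cite{Se}. Part (ii) also needs a theorem of Cheng \cite{Ch}, and part (iii) needs Gorelik's results on extensions between simple modules \cite{G2}.

We need none of these reductions or results. Besides elementary highest weight theory, we quote only Penkov's list of dominant weights. Lemma~\ref{resolvent} computes the diagonal entries of the resolvent of $\Omega^2$, where $\Omega$ is the odd Casimir operator. Their trace shows that $\DS_x$ preserves cores, and their poles show when a translation functor vanishes. Proposition~\ref{key} is then an induction which shortens the first arc of $\nu$. Because it is stated for highest weight modules, it gives (i) when applied to $L(\lambda)$, and (iii) when applied with $x=0$ to an extension of two simple modules. Part (ii) follows from the case $s=\frac12$ of (i).

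Several ingredients have earlier sources. Removing arcs by translation functors is the method of \cite{HW,GH,ES2,GS}, and the comparison of empty positions in \ref{proofiii} comes from \cite{GS}. The operator $\Omega$ appears in \cite{HKS} and is used for translation functors in \cite{BD}. Lemma~\ref{commute} is the analogue of a result of \cite{ES1} for $\mathfrak p_n$. Reading eigenvalues from the highest weight part of a resolvent is Protsak's technique for classical Lie algebras \cite{Pr}. The function $P_\lambda$ below is the known generating function for the eigenvalues of Sergeev's central elements \cite{Se,NS}, and for $x^2=0$ the preservation of cores is in \cite{S,G1}. For simple modules, the translation rules in Proposition~\ref{transl} are known \cite{Br,CKW}. The use of reduced Grothendieck groups follows \cite{HR,GSS,GS}.

\section{Preliminaries}

We work over $\C$, and $\N=\{0,1,2,\dots\}$. All modules are finite-dimensional weight supermodules, and tensor products obey the sign rule. Simple modules are named up to parity.

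\subsection{The algebra $\fq_n$}
On $U=\C^{1|1}$ consider the odd operators
\[
\pi=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
They anticommute, $\pi^2=1$ and $\str(\pi J)=2$. The algebra $\fg=\fq_n$ consists of the operators $T_{A,B}=1\otimes A+\pi\otimes B$ on $V=U\otimes\C^n=\bigoplus_jUe_j$. These are exactly the operators which supercommute with $J$. The matrix units $e_{ij}$ give a basis $E_{ij}=T_{e_{ij},0}$, $\bE_{ij}=T_{0,e_{ij}}$.

Put $h_i=E_{ii}$ and $H_i=\bE_{ii}$. The $h_i$ span $\ft$, with dual basis $\eps_i$, and the $h_i,H_i$ span $\fh$. The $E_{ij},\bE_{ij}$ with $i<j$ span $\fn$, and those with $i>j$ span $\fn^-$. The group $SL_n$ acts on every module, compatibly with conjugation on $\fg$.

\subsection{Highest weight modules}\label{hw}
On a weight space of weight $\lambda$ the $H_i$ anticommute and $H_i^2=\lambda_i$. So there is one simple $\fh$-module of weight $\lambda$ up to parity, and an $\fh$-module of weight $\lambda$ is semisimple if and only if it is killed by all $H_i$ with $\lambda_i=0$.

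A \emph{highest weight module of weight $\lambda$} is a module $M\neq0$ which is generated by $M_\lambda$ and satisfies $\fn M_\lambda=0$. We do not require $M_\lambda$ to be simple over $\fh$. Such a module equals $M_\lambda\oplus\fn^-M$ and has the simple quotient $L(\lambda)$. We call $M$ \emph{strict} if every $\fn$-invariant vector lies in $M_\lambda$. The module $L(\lambda)$ is strict, and $L(\lambda)_\lambda$ is a simple $\fh$-module.

\subsection{The functor $\DS_x$}\label{ds}
Let $x=T_{0,B}$ with $B^2$ semisimple. Each non-zero Jordan block of $B$ is either a scalar or a nilpotent block of size $2$. The total size of these blocks is $2s$, where $s$ is the \emph{rank} of $x$. We allow $x=0$.

Put $m=n-2s$ and split $V=V'\oplus V''$ into the first $m$ and the last $2s$ summands $Ue_j$. Let $\fg'=\fq_m$ and $\fg''=\fq_{2s}$ be the corresponding subalgebras. Primes will refer to these subalgebras. After conjugation we may assume that $x\in\fg''$ and that $B$ is in Jordan form, so $x^2\in\ft''$. Then $\fg'$ commutes with $x$ and acts on $\DS_xM$.

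Any homogeneous operator supercommuting with $x$ induces an operator on $\DS_xM$. The functor $\DS_x$ is symmetric monoidal. Indeed, $M$ is the direct sum of a subspace killed by $x$ and an $x$-stable subspace on which $1$ is a supercommutator with $x$. The latter property survives tensoring and forces $\DS_x$ to vanish.

Replace each scalar block $c\neq0$ of $B$ by $(2c)^{-1}$ and each nilpotent block by its transpose. This gives an odd $y\in\fg''$ with
\[
[x,y]=I'':=h_{m+1}+\dots+h_n .
\]
Since $[x^2,y]=[x,I'']=0$, the element $I''$ acts by zero on $\DS_xM$. In particular $\DS_xV''=0$ and $\DS_xV=V'$. As $\fg$ is the direct summand of $V\otimes V^*$ cut out by $J$, this also gives the usual identification $\DS_x\fg=\fg'$.

\subsection{Twisting}\label{twist}
The automorphism $\tau(T_{A,B})=T_{-A^t,\sqrt{-1}B^t}$ preserves $\fg'$ and $\fg''$, and
\[
\DS_{\tau^{-1}x}(M^\tau)=(\DS_xM)^\tau .
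\]
The element $\tau^{-1}x$ has rank $s$ and can be put in Jordan form inside $\fg''$. Composed with conjugation by the order-reversing permutation, $\tau$ preserves $\fh$ and $\fn$. So twisting by $\tau$ turns highest weight modules of weight $\lambda$ into highest weight modules of weight $(-\lambda_n,\dots,-\lambda_1)$. It preserves strictness and $\fh$-semisimplicity of the highest weight space. The duality $M\mapsto(M^*)^\tau$ preserves characters, and hence fixes each simple module up to parity.

\section{Dominant weights and arc diagrams}\label{secarcs}

By \cite{P}, the set $P^+(\fq_n)$ of highest weights of finite-dimensional simple modules consists of the $\lambda$ with $\lambda_i-\lambda_{i+1}\in\N$ for all $i$ and with no repeated non-zero coordinate. The \emph{core} of $\lambda$ is what remains after deleting all zero coordinates and all pairs $c,-c$. If $2\lambda_1\notin\Z$, nothing is deleted, and we put $\Arc(\lambda)=\emptyset$. In the rest of this section $2\lambda_1\in\Z$.

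\subsection{Arc diagrams}
The \emph{positions} are the non-negative elements of $\lambda_1+\Z$. A position $p>0$ carries $>$ if only $p$ is a coordinate of $\lambda$, and $<$ if only $-p$ is. It carries $\times$ if both are, and $\circ$ if neither is. The position $0$ carries one symbol $\wedge$ for each zero coordinate. The \emph{core symbols} $>,<$ record the core.

Read the symbols from left to right, skipping core symbols. Treat $\wedge$ and $\times$ as opening brackets and $\circ$ as a closing bracket. Then $\Arc(\lambda)$ is the set of pairs $(a;b)$ of positions of matched brackets. An arc with $a=0$ counts as half an arc, so $n=|\core\lambda|+2(\text{number of arcs})$. For example, $(4,1,0,-1,-4)$ has the symbols ${\wedge}{\times}{\circ}{\circ}{\times}{\circ}\cdots$ and the arcs $(1;2)$, $(0;3)$, $(4;5)$.

An arc $(a';b')$ lies \emph{under} $(a;b)$ if $a\le a'<b'<b$. An arc is \emph{maximal} if it lies under no other. Deleting the coordinates at the left end of a maximal arc (a pair $\pm a$ or one zero) removes this arc and keeps the others. The twist \ref{twist} exchanges $>$ and $<$ and keeps all arcs.

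\begin{lem}\label{remove}
Let $\lambda\in P^+(\fq_n)$ and $\nu\in P^+(\fq_{n-2s})$ have the same core, and let $\Arc(\nu)\subset\Arc(\lambda)$. Then $\nu$ arises from $\lambda$ by removing $s$ maximal arcs one after another. In particular, $\nu=\lambda$ if $s=0$.
\end{lem}

\begin{proof}
Every non-core position strictly between the ends of an arc of $\nu$ is an end of an arc of $\nu$. A positive position is an end of at most one arc of $\lambda$. So an arc of $\lambda$ lying under an arc of $\nu$ belongs to $\Arc(\nu)$. Hence, as long as the two sets differ, some maximal arc of $\lambda$ is not in $\Arc(\nu)$, and we remove it. Counting coordinates shows that $s$ arcs are removed in total.
\end{proof}

\subsection{Raising a coordinate}\label{raise}
Fix a position $a$, put $b=a+1$, and assume that $\lambda$ has $\circ$ or $\times$ at $b$. Call an index $j$ \emph{admissible} if $\lambda_j\in\{a,-b\}$ and $\lambda+\eps_j$ is dominant. There is at most one such index. If $\lambda$ has $\circ$ at $b$, it is the first $j$ with $\lambda_j=a$, provided $a$ is a coordinate. If $\lambda$ has $\times$ at $b$, it must satisfy $\lambda_j=-b$. When $j$ exists, we put $\lambda^+=\lambda+\eps_j$.

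We need the following changes $\lambda\mapsto\lambda^+$ at the positions $a,b$.
\begin{itemize}
\item[(A)] ${>}\,{\circ}\mapsto{\circ}\,{>}$. An arc ending at $b$ now ends at $a$, and the other arcs are unchanged.
\item[(B)] ${\times}\,{\circ}\mapsto{<}\,{>}$ or ${\wedge^k}\,{\circ}\mapsto{\wedge^{k-1}}\,{>}$. The arc $(a;b)$ disappears, and the other arcs are unchanged.
\item[(C)] ${>}\,{\times}\mapsto{\times}\,{>}$.
\end{itemize}

\section{Translation functors}

\subsection{The odd Casimir operator}
The tensor
\[
\Omega=\sum_{i,j}\bigl(E_{ji}\otimes\bE_{ij}-\bE_{ji}\otimes E_{ij}\bigr)
\]
is $\fg$-invariant, being the Casimir tensor of the odd invariant form on $\fg$. So it acts on $M\otimes V$ as an odd operator supercommuting with $\fg$. Put
\[
q(c)=c(c+1),\qquad\text{so that}\quad q(c)=q(a)\iff c\in\{a,-a-1\}.
\]
Let $F_aM\subset M\otimes V$ be the generalized eigenspace of $\Omega^2$ with eigenvalue $q(a)$. The functor $F_a$ is exact.

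\begin{lem}\label{commute}
The operator induced by $\Omega$ on $\DS_x(M\otimes V)=(\DS_xM)\otimes V'$ is $\Omega'$. Consequently $\DS_xF_aM=F_a\DS_xM$.
\end{lem}

\begin{proof}
Since $\DS_x(M\otimes V'')=0$, the inclusion $M\otimes V'\to M\otimes V$ and the projection back induce mutually inverse isomorphisms on $\DS_x$. The composition of the inclusion, $\Omega$ and the projection is $\Omega'$.
\end{proof}

\subsection{Action on the highest weight space}
Let $M$ be a highest weight module of weight $\lambda$, and put $W=M_\lambda\otimes U$. Write $M\otimes V=\bigoplus_j(M\otimes U)e_j$. On $M\otimes U$ the algebra $\fg$ acts through the first factor and $\pi$ through the second, so $\pi$ anticommutes with odd elements of $\fg$. We denote the action of $\fg$ on $M\otimes V$ by a dot:
\begin{equation}\label{action}
E_{ji}\cdot we_i=(E_{ji}w)e_i+we_j,\qquad \bE_{ji}\cdot we_i=(\bE_{ji}w)e_i+(\pi w)e_j .
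\end{equation}
By definition, $\Omega(we_j)=\sum_i(E_{ji}\pi w-\bE_{ji}w)e_i$. For $w\in W$ the terms with $i>j$ vanish. Rewriting those with $i<j$ by \eqref{action}, we get
\begin{equation}\label{omega}
\Omega(we_j)=(\omega_jw)e_j+\sum_{i<j}\bigl(E_{ji}\cdot(\pi w)e_i-\bE_{ji}\cdot we_i\bigr),
\qquad \omega_j:=\lambda_j\pi-H_j .
\end{equation}
On $W$ we have $\omega_j^2=q(\lambda_j)$ and $\omega_j\pi+\pi\omega_j=2\lambda_j$. Below, $\equiv$ denotes congruence modulo $(\fn^-M)\otimes V$.

\begin{lem}\label{resolvent}
Define numbers $c_{j,k}$ by the expansion
\[
R_j(z):=\frac1{z-q(\lambda_j)}\prod_{i<j}\frac{z-q(-\lambda_i)}{z-q(\lambda_i)}=\sum_{k\ge0}c_{j,k}\,z^{-k-1}.
\]
Then for all $w\in W$,
\[
\Omega^{2k}(we_j)\equiv c_{j,k}\,we_j,\qquad \Omega^{2k+1}(we_j)\equiv c_{j,k}\,(\omega_jw)e_j .
\]
In particular, $(z-\Omega^2)^{-1}(we_j)\equiv R_j(z)\,we_j$.
\end{lem}

\begin{proof}
Since $q(c)-q(-c)=2c$, induction on $j$ gives
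\begin{equation}\label{telescope}
\prod_{i<j}\frac{z-q(-\lambda_i)}{z-q(\lambda_i)}=1+2\sum_{i<j}\lambda_iR_i(z)\qquad(1\le j\le n+1).
\end{equation}
Hence $c_{j,0}=1$ and $c_{j,k+1}=q(\lambda_j)c_{j,k}+2\sum_{i<j}\lambda_ic_{i,k}$.

The subspace $(\fn^-M)\otimes V$ is stable under $\fn^-$. For $i<j$, \eqref{action} gives $E_{ji}\cdot we_i\equiv we_j$ and $\bE_{ji}\cdot we_i\equiv(\pi w)e_j$. Assume the first congruence of the lemma for some $k$ and all $j$. Apply $\Omega^{2k}$ to \eqref{omega}. The two terms in each summand cancel, which gives the second congruence. Now apply $\Omega^{2k+1}$ to \eqref{omega}. This operator anticommutes with $\bE_{ji}$, so
\[
\Omega^{2k+2}(we_j)\equiv c_{j,k}(\omega_j^2w)e_j+\sum_{i<j}c_{i,k}(\omega_i\pi w+\pi\omega_iw)e_j=c_{j,k+1}\,we_j .\qedhere
\]
\end{proof}

\begin{cor}\label{cores}
Let $M$ be a highest weight module of weight $\lambda$, and let $L(\nu)$ be a composition factor of $\DS_xM$. Then $\core\nu=\core\lambda$ and $P_\nu=P_\lambda$, where
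\[
P_\lambda(z)=\prod_{i}\frac{z-q(-\lambda_i)}{z-q(\lambda_i)}.
\]
\end{cor}

\begin{proof}
For any module $M$, the operator $\Omega^{2k+1}(1\otimes J)$ is an even endomorphism of $M\otimes V$. Its partial supertrace $Z_k$ over $V$ is an endomorphism of $M$, natural in $M$. A symmetric monoidal functor preserves partial traces. So by Lemma~\ref{commute}, $Z_k$ induces $Z_k'$ on $\DS_xM$.

By Lemma~\ref{resolvent}, $Z_k$ acts on $M_\lambda$, and hence on $M$, by the scalar
\[
\sum_jc_{j,k}\str_U(\omega_jJ)=2\sum_j\lambda_jc_{j,k}.
\]
By \eqref{telescope}, this is the coefficient of $z^{-k-1}$ in $P_\lambda$. The same holds for $Z'_k$ on $L(\nu)$, so $P_\nu=P_\lambda$.

Finally, $P_\lambda(q(u))=G_\lambda(u)/G_\lambda(u+1)$, where $G_\lambda(u)=\prod_i\frac{u+\lambda_i}{u-\lambda_i}$. So the rational function $G_\lambda/G_\nu$ is periodic, hence constant, hence $1$. The poles of $G_\lambda$ form the core of $\lambda$.
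\end{proof}

\begin{prop}\label{transl}
Let $\lambda,a,b$ be as in \ref{raise}, let $M$ be a highest weight module of weight $\lambda$, and put $F=F_a$.
\begin{enumerate}
\item If $FM\neq0$, then there is an admissible index $j$, and $FM$ is a highest weight module of weight $\lambda^+$. It is strict if $M$ is strict.
\item If $\lambda$ has $\circ$ at $b$ and $a$ is a coordinate of $\lambda$, then $FM\neq0$. Moreover, there is a linear isomorphism $W\to(FM)_{\lambda^+}$ which carries $\omega_j$ to $\Omega$ and commutes with $H_i$ for $i\neq j$.
\item If $\lambda$ has $\times$ at $b$, $M$ is strict and $FM\neq0$, then $\lambda$ has $>$ at $a$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $Y_i$ be the submodule generated by $We_1+\dots+We_i$. Then $Y_n=M\otimes V$, because $M_\lambda$ generates $M$. The quotient $Y_i/Y_{i-1}$ is zero or a highest weight module of weight $\lambda+\eps_i$, so it vanishes unless this weight is dominant. By \eqref{omega}, $\Omega$ preserves the filtration and $\Omega^2$ acts on $Y_i/Y_{i-1}$ by $q(\lambda_i)$.

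The projection $p$ onto $FM$ is a polynomial in $\Omega^2$. Hence $pY_i=pY_{i-1}$ unless $i$ is admissible. If no index is admissible, then $FM=0$. Otherwise $pY_{j-1}=0$ and $FM=pY_j$. Put $\phi(w)=p(we_j)$ for $w\in W$. Then $\phi(W)$ is stable under $\fh$, is killed by $\fn$ and generates $FM$, so it equals $(FM)_{\lambda^+}$. The map $\phi$ commutes with $H_i$ for $i\neq j$. Since $p$ is the residue of $(z-\Omega^2)^{-1}$ at $q(a)$, formula \eqref{omega} and Lemma~\ref{resolvent} give
\begin{equation}\label{phi}
\Omega\phi(w)=\phi(\omega_jw),\qquad \phi(w)\equiv\Bigl(\Res_{z=q(a)}R_j(z)\Bigr)\,we_j .
\end{equation}

Let $M$ be strict, and let $v=\sum_{i\le k}w_ie_i$ be an $\fn$-invariant weight vector in $M\otimes V$ with $w_k\neq0$. Looking at the $e_k$-component of $\fn\cdot v$, we see that $\fn w_k=0$, so $w_k\in W$. Thus
\begin{equation}\label{leading}
v\not\equiv0,\quad\text{and $v$ has weight }\lambda+\eps_k .
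\end{equation}
If $v\in FM$, then $L(\lambda+\eps_k)$ is a composition factor of $FM$. Corollary~\ref{cores} with $x=0$ gives $P_{\lambda+\eps_k}=P_{\lambda+\eps_j}$. The only zero of
\[
\frac{P_{\lambda+\eps_k}}{P_\lambda}=\frac{(z-q(\lambda_k))^2}{(z-q(\lambda_k-1))(z-q(\lambda_k+1))}
\]
is $q(\lambda_k)$, so $q(\lambda_k)=q(\lambda_j)=q(a)$. Hence $k$ is admissible and $k=j$. This shows that $FM$ is strict.

(ii) For $i<j$ we have $\lambda_i>b$, so $q(\pm\lambda_i)\neq q(a)$. Hence $R_j$ has a simple pole at $q(a)$, and $\phi$ is injective by \eqref{phi}.

(iii) Here $\lambda_j=-b$. In $R_j$, the factor with $\lambda_i=b$ vanishes at $q(a)$ and cancels the pole of $1/(z-q(\lambda_j))$. The only other factor which can have a pole at $q(a)$ has $\lambda_i=a>0$. If $-a$ is also a coordinate, it precedes $\lambda_j$ and contributes the inverse factor. So unless $\lambda$ has $>$ at $a$, the residue in \eqref{phi} is zero. Then $\phi=0$ by \eqref{leading}, and $FM=0$.
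\end{proof}

\section{Proof of Theorem~\ref{main}}

If $2\lambda_1\notin\Z$ and $x\neq0$, then $\DS_xL(\lambda)=0$ by Corollary~\ref{cores}, and both theorems are trivial. They are also trivial for $x=0$. So we assume from now on that all coordinates lie in $\Z$ or all lie in $\frac12+\Z$.

\subsection{The first arc}\label{first}
We use induction on the sum $\ell(\nu)$ of the right ends of the arcs of $\nu$, for all $x$ at once. Suppose that $\nu$ has an arc. Let $b$ be the smallest right end, and put $a=b-1$ and $F=F_a$. Only core symbols lie strictly between the ends of this arc, so $\nu$ has $\wedge$, $\times$, $>$ or $<$ at $a$. Twisting all modules by $\tau$ if necessary, we may assume that the symbol is not $<$. Then $\nu\mapsto\nu^+$ is of type (A) or (B), and $\ell(\nu^+)\le\ell(\nu)-1$.

\begin{prop}\label{key}
Let $M$ be a highest weight module of weight $\lambda$, and let $L(\nu)$ be a composition factor of $\DS_xM$. Assume that
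\begin{itemize}
\item[$(\alpha)$] $M$ is strict, or
\item[$(\beta)$] $\lambda$ has $\circ$ at the right end of every arc of $\nu$.
\end{itemize}
Then $\Arc(\nu)\subset\Arc(\lambda)$.
\end{prop}

\begin{proof}
There is nothing to prove if $\nu$ has no arcs. Otherwise take $a,b,F$ as in \ref{first}. By Proposition~\ref{transl}(i),(ii), $L(\nu^+)$ is a quotient of $FL(\nu)$. By exactness of $F$ and Lemma~\ref{commute}, it is a composition factor of $\DS_xFM$. In particular $FM\neq0$. By Corollary~\ref{cores}, $\lambda$ and $\nu$ have the same core symbols, so $\lambda$ has $\circ$ or $\times$ at $b$. By Proposition~\ref{transl}(i), $FM$ is a highest weight module of weight $\lambda^+$, and it is strict if $M$ is.

Suppose that $\lambda$ has $\circ$ at $b$. Then $a$ is a coordinate of $\lambda$. The changes $\lambda\mapsto\lambda^+$ and $\nu\mapsto\nu^+$ are both of type (A) or both of type (B), since the cores agree. In either case $(\beta)$ for $\lambda,\nu$ implies $(\beta)$ for $\lambda^+,\nu^+$. By induction $\Arc(\nu^+)\subset\Arc(\lambda^+)$. Undoing the change gives $\Arc(\nu)\subset\Arc(\lambda)$.

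Suppose that $\lambda$ has $\times$ at $b$. Then $(\beta)$ fails, so $M$ is strict. By Proposition~\ref{transl}(iii), $\lambda$ has $>$ at $a$, and therefore so does $\nu$. Thus $\nu\mapsto\nu^+$ is of type (A) and $\lambda\mapsto\lambda^+$ is of type (C). So an arc of $\nu^+$ has its right end at $a$, where $\lambda^+$ has $\times$. This contradicts the inclusion $\Arc(\nu^+)\subset\Arc(\lambda^+)$ given by induction.
\end{proof}

\subsection{Proof of (i)}
Apply Corollary~\ref{cores} and Proposition~\ref{key}$(\alpha)$ to $M=L(\lambda)$, and then use Lemma~\ref{remove}.\qed

\subsection{Proof of (iii)}\label{proofiii}
Let $L(\mu)$ and $L(\nu)$ be composition factors of $\DS_xL(\lambda)$ with $\mu\neq\nu$. It suffices to show that every extension between them splits, for any choice of parities. By the duality in \ref{twist}, we need only consider sequences
\[
0\to L(\nu)\to M\to L(\mu)\to0
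\]
in which $\nu-\mu$ is not a sum of positive roots. Then $M_\mu=L(\mu)_\mu$ is killed by $\fn$. If the sequence does not split, $M_\mu$ generates $M$, so $M$ is a highest weight module of weight $\mu$.

By (i), $\lambda$ has $\circ$ at the right end of every arc of $\nu$. So does $\mu$, because $\mu$ is obtained from $\lambda$ by deleting coordinates. Proposition~\ref{key}$(\beta)$, applied to the $\fq_m$-module $M$ with $x=0$, gives $\Arc(\nu)\subset\Arc(\mu)$. The cores agree, so $\nu=\mu$ by Lemma~\ref{remove}. This is a contradiction.\qed

\subsection{Proof of (ii)}
If $\zero(\lambda)\ge2s$, let $\lambda'$ be obtained from $\lambda$ by deleting $2s$ zeros.

\smallskip
\emph{Step 1: $[\DS_xL(\lambda):L(\lambda')]=1$.}
Put $L=L(\lambda)$. Every weight of $L$ has Euclidean norm at most $|\lambda|=|\lambda'|$, with equality only for permutations of $\lambda$. So the only weight of $L$ which restricts to $\lambda'$ on $\ft'$ is $(\lambda',0,\dots,0)$. Its weight space is a simple $\fh$-module, being conjugate to $L_\lambda$. It is stable under $\fg''$, and is therefore killed by the root vectors of $\fg''$. By \ref{hw} it is also killed by $\fh''$. Hence $(\DS_xL)_{\lambda'}$ is a simple $\fh'$-module. So exactly one composition factor $L(\mu)$ of $\DS_xL$, counted with multiplicity, has the weight $\lambda'$. Since $\mu$ is a restriction of a weight of $L$, we have $|\mu|\le|\lambda'|$. This forces $\mu=\lambda'$.

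\smallskip
Let $[N]$ be the class of $N$ in the Grothendieck group modulo the relations $[\Pi N]=-[N]$. The coefficient of $[L(\nu)]$ in $[N]$ is $\smult(N,L(\nu))$.

\smallskip
\emph{Step 2: $[\DS_xM]=[M^{\ft''}]$ for every module $M$.}
Here $M^{\ft''}$ is the $\fg'$-module of $\ft''$-invariants. Let $K\subset M$ be the common kernel of $x^2$ and $I''$. By \ref{ds}, $\DS_xM$ is the cohomology of $x$ on $K$. Since $K/\ker x\cong\Pi(xK)$, we get $[\DS_xM]=[K]$.

The module $K$ is the sum of $M^{\ft''}$ and of some $\ft''$-weight spaces $M_\eta$ with $\eta\neq0$ and $\eta(I'')=0$. Such a weight $\eta$ has two non-zero coordinates $\eta_i,\eta_j$. The even $\fg'$-endomorphism $H_iH_j$ of $M_\eta$ has square $-\eta_i\eta_j\neq0$. Its two eigenspaces are interchanged by the invertible odd operator $H_i$, which supercommutes with $\fg'$. Hence $[M_\eta]=0$.

\smallskip
\emph{Step 3.}
Let $\partial$ be the map on classes induced by the exact functor $M\mapsto M^{h_n}$ from $\fq_n$-modules to $\fq_{n-1}$-modules. By Step 2, $[\DS_xM]=\partial^{2s}[M]$, and in particular $\partial[M]=[\DS_{H_n}M]$. By (i) for $s=\frac12$ and Step 1, $\DS_{H_n}L(\lambda)$ vanishes if $\zero(\lambda)=0$. Otherwise it is the simple module obtained by deleting one zero. Iterating, we get
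\[
[\DS_xL(\lambda)]=\begin{cases}\pm[L(\lambda')]&\text{if }\zero(\lambda)\ge2s,\\0&\text{otherwise.}\end{cases}
\]
This proves (a)$\Rightarrow$(c). Step 1 is (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear.\qed

\section{Proof of Theorem~\ref{semisimple}}

\begin{prop}\label{top}
Let $M$ be a strict highest weight module of weight $\lambda$ such that $M_\lambda$ is semisimple over $\fh$. Let $N\subset\DS_xM$ be a highest weight submodule of weight $\nu$. Then $N_\nu$ is semisimple over $\fh'$.
\end{prop}

\begin{proof}
By \ref{hw}, we must show that $H_iN_\nu=0$ whenever $\nu_i=0$. This is vacuous if $\nu$ has no arcs. Otherwise take $a,b,F$ as in \ref{first}. By Proposition~\ref{key} and Corollary~\ref{cores}, $\lambda$ has $\circ$ at $b$ and $a$ is a coordinate of $\lambda$. So Proposition~\ref{transl}(ii) applies to both $M$ and $N$. Moreover $FM$ is strict, and $FN\subset\DS_xFM$.

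If $a>0$, then raising does not affect the zero coordinates. The highest weight spaces of $FM$ and $FN$ are $M_\lambda\otimes U$ and $N_\nu\otimes U$, and the relevant $H_i$ act through the first factor. So $FM$ satisfies the hypothesis. By induction $FN$ satisfies the conclusion, and hence so does $N$.

If $a=0$, then $\omega_j=-H_j$ vanishes on $M_\lambda\otimes U$ for the admissible index $j$. So $\Omega$ kills $(FM)_{\lambda^+}$, and hence all of $FM$. By Lemma~\ref{commute}, $\Omega'$ kills $FN$. Proposition~\ref{transl}(ii) for $N$ now gives $H_iN_\nu=0$ for the first $i$ with $\nu_i=0$. Permutations of the zero coordinates of $\nu$ lift to $SL_m$ and preserve $N_\nu$. So the same holds for every $i$ with $\nu_i=0$.
\end{proof}

\subsection{End of the proof}
Let $N$ be an indecomposable summand of $\DS_xL(\lambda)$. By Theorem~\ref{main}(iii), all its composition factors have the same highest weight $\nu$, so $N$ is a highest weight module of weight $\nu$. By Proposition~\ref{top}, $N_\nu$ is a sum of simple $\fh'$-modules. Each of them generates a submodule whose $\nu$-weight space is simple, so this submodule has length one. Thus $N$ is a sum of simple modules.\qed

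\begin{thebibliography}{GHSS}

\bibitem[Br]{Br} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fq(n)$}, Adv. Math. \textbf{182} (2004), 28--77.

\bibitem[BD]{BD} J.~Brundan, N.~Davidson, \emph{Type A blocks of super category $\mathcal O$}, J. Algebra \textbf{473} (2017), 447--480.

\bibitem[Ch]{Ch} S.-J.~Cheng, \emph{Supercharacters of queer Lie superalgebras}, J. Math. Phys. \textbf{58} (2017), 061701.

\bibitem[CKW]{CKW} S.-J.~Cheng, J.-H.~Kwon, W.~Wang, \emph{Character formulae for queer Lie superalgebras and canonical bases of types $A/C$}, arXiv:1512.00116.

\bibitem[DS]{DS} M.~Duflo, V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[ES1]{ES1} I.~Entova-Aizenbud, V.~Serganova, \emph{Kac--Wakimoto conjecture for the periplectic Lie superalgebra}, arXiv:1905.04712.

\bibitem[ES2]{ES2} I.~Entova-Aizenbud, V.~Serganova, \emph{Duflo--Serganova functor and superdimension formula for the periplectic Lie superalgebra}, Algebra Number Theory \textbf{16} (2022), 697--729.

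\bibitem[G1]{G1} M.~Gorelik, \emph{Depths and cores in the light of DS-functors}, arXiv:2010.05721.

\bibitem[G2]{G2} M.~Gorelik, \emph{On modified extension graphs of a fixed atypicality}, arXiv:2204.02759.

\bibitem[GH]{GH} M.~Gorelik, T.~Heidersdorf, \emph{Semisimplicity of the DS functor for the orthosymplectic Lie superalgebra}, Adv. Math. \textbf{394} (2022), 108012.

\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova, A.~Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[GSS]{GSS} M.~Gorelik, V.~Serganova, A.~Sherman, \emph{On the Grothendieck ring of a quasireductive Lie superalgebra}, Algebra Number Theory \textbf{19} (2025), no.~12; arXiv:2206.07709.

\bibitem[GS]{GS} M.~Gorelik, A.~Sherman, \emph{On the Duflo--Serganova functor for the queer Lie superalgebra}, Adv. Math. \textbf{441} (2024), 109552; arXiv:2204.05048.

\bibitem[HW]{HW} T.~Heidersdorf, R.~Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, arXiv:1406.0321.

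\bibitem[HKS]{HKS} D.~Hill, J.~Kujawa, J.~Sussan, \emph{Degenerate affine Hecke--Clifford algebras and type $Q$ Lie superalgebras}, Math. Z. \textbf{268} (2011), 1091--1158.

\bibitem[HR]{HR} C.~Hoyt, S.~Reif, \emph{Grothendieck rings for Lie superalgebras and the Duflo--Serganova functor}, arXiv:1612.05815.

\bibitem[NS]{NS} M.~Nazarov, A.~Sergeev, \emph{Centralizer construction of the Yangian of the queer Lie superalgebra}, in: Studies in Lie Theory, Progr. Math. \textbf{243}, Birkh\"auser, 2006.

\bibitem[P]{P} I.~Penkov, \emph{Characters of typical irreducible finite-dimensional $\fq(n)$-modules}, Funct. Anal. Appl. \textbf{20} (1986), 30--37.

\bibitem[Pr]{Pr} V.~Protsak, \emph{Minimal polynomials of simple highest weight modules over classical Lie algebras}, arXiv:1311.3992.

\bibitem[S]{S} V.~Serganova, \emph{Finite-dimensional representations of algebraic supergroups}, Proceedings of the ICM, Seoul 2014, Vol.~1, 603--632.

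\bibitem[Se]{Se} A.~Sergeev, \emph{The centre of the enveloping algebra for Lie superalgebra $Q(n,\C)$}, Lett. Math. Phys. \textbf{7} (1983), 177--179.

\end{thebibliography}

\end{document}
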